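\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Knot complements and right-angled ideal polyhedra]{On knot complements, orthogonal geodesic surfaces and right-angled ideal polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Champanerkar, Kofman and Purcell conjectured that no knot complement decomposes into right-angled ideal polyhedra. The faces of such a decomposition would form two orthogonal totally geodesic surfaces. We bend into hyperbolic $5$-space to show that, in any knot complement, one surface of such a pair has integral slope and either spans the knot or has unevenly spaced boundary curves. We then rule out all decompositions into copies of a vertex-transitive polyhedron, all decompositions coming from reflection tilings, and all mixtures of octahedra, cuboctahedra and icosidodecahedra.
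\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Exactly three knot complements can be assembled from copies of one regular ideal polyhedron. Reid showed that the figure-eight is the only arithmetic knot (see \cite{Reid}), which settles the tetrahedron, cube and octahedron. Hoffman showed that the dodecahedron gives only the two knots of Aitchison and Rubinstein (see \cite{AR,Hoffman}). Less symmetric polyhedra can behave differently: DeBlois, Gharagozlou and Hoffman recently found knot complements made of Coxeter prisms, and so disproved the conjecture of Neumann and Reid on hidden symmetries (see \cite{DGH}).

For links, the most productive building blocks have been the right-angled ideal polyhedra. The Whitehead link, the Borromean rings and all hyperbolic fully augmented links decompose into them. Champanerkar, Kofman and Purcell conjectured that no knot does, and checked this through eleven crossings by comparing volumes (see \cite{CKP}). Gan showed that the two checkerboard polyhedra of an alternating knot never give a counterexample (see \cite{Gan}), and Le and Palmer excluded an infinite family of twist knots (see \cite{LP}). All of these results start from a restricted class of knots.

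Our main theorem assumes nothing about the knot. By an \emph{orthogonal pair} in a one-cusped hyperbolic $3$-manifold we mean two embedded, complete, non-compact, totally geodesic surfaces of finite area that have different boundary slopes and are perpendicular wherever they meet. They may be disconnected or non-orientable. The faces of a right-angled decomposition of a knot complement always form an orthogonal pair (Proposition~\ref{prop:pair}).

\begin{thm}\label{mainthm}
Let $(B,W)$ be an orthogonal pair in a hyperbolic knot complement $S^3-K$. Then at least one of $B$ and $W$ has both of the following properties.
\begin{enumerate}
\item Its boundary slope is an integer.
\item If its boundary curves cut a cusp torus into annuli of widths $x_0,\dots,x_{p-1}$, in cyclic order, then $\sum_j x_j\zeta^j\neq0$ for every $p$-th root of unity $\zeta$.
\end{enumerate}
In particular, this surface either has a single boundary curve or has unevenly spaced boundary curves.
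\end{thm}

\begin{proof}
A surface that fails (1) or (2) is balanced in the sense of $\S$\ref{sect:parabolic}. If both surfaces are balanced, then Proposition~\ref{prop:meridian} gives a representation of the knot group into $SO(5,1)$, obtained by bending along $B$ and $W$, that sends the meridian to the identity. The meridian normally generates the knot group, so this representation is trivial. By Proposition~\ref{prop:bending}, no representation obtained by bending is trivial.
\end{proof}

We also solve the right-angled counterpart of the problem of Reid and Hoffman. The octahedron is the only regular ideal polyhedron with right angles, so we widen the class to polyhedra whose isometry group is transitive on vertices. There are infinitely many of these, and almost all of them are non-arithmetic.

\begin{thm}\label{thm:uniform}
No hyperbolic knot complement in $S^3$ decomposes into
\begin{enumerate}
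\item copies of a vertex-transitive right-angled ideal polyhedron, or
\item right-angled ideal octahedra, cuboctahedra and icosidodecahedra, in any combination.
\end{enumerate}
\end{thm}

\begin{proof}
A vertex-transitive $3$-connected planar graph is the graph of a Platonic solid, an Archimedean solid, a prism or an antiprism (see \cite{FI}). The vertices of a right-angled ideal polyhedron are $4$-valent. This leaves the octahedron, cuboctahedron, icosidodecahedron, rhombicuboctahedron, rhombicosidodecahedron and the $n$-gonal antiprisms with $n\geq4$. Both parts now follow from Lemma~\ref{lem:cases}.
\end{proof}

\begin{cor}\label{cor:reflection}
No hyperbolic knot group preserves the tiling of $\Hth$ generated by reflections in the faces of a right-angled ideal polyhedron.
\end{cor}

\begin{proof}
Let $P$ be the polyhedron and $G$ its reflection group. The symmetry group of the tiling is $G\rtimes\mathrm{Isom}(P)$, and its cusps correspond to the $\mathrm{Isom}(P)$-orbits of vertices of $P$. If it contains a knot group, it has one cusp, so $P$ is vertex-transitive. Since the knot group is torsion-free, the knot complement then decomposes into copies of $P$.
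\end{proof}

We do not prove the conjecture in full. Theorem~\ref{mainthm} reduces it to decompositions in which one of the two surfaces has properties (1) and (2), and we exclude those only for the polyhedra of Theorem~\ref{thm:uniform}.

In $\S$\ref{sect:prelim} we fix notation, construct the two surfaces and define the bent representations. In $\S$\ref{sect:parabolic} we compute the image of the meridian under bending and give three further restrictions on it. In $\S$\ref{sect:cases} we apply these to the polyhedra above and collect the outcome in Lemma~\ref{lem:cases}. No step uses a computer.

\section{Preliminaries}\label{sect:prelim}

Throughout, $S^3-K=\Hth/\Gamma$, and $\mu\in\Gamma$ is a meridian fixing $\infty$ in the upper half-space model. We use two properties of $\Gamma$ repeatedly: it is normally generated by $\mu$, and it is transitive on its parabolic fixed points.

A \emph{right-angled decomposition} expresses $\Hth/\Gamma$ as a finite union of convex ideal polyhedra with all dihedral angles $\pi/2$, whose faces are paired by isometries. It lifts to a face-to-face tiling of $\Hth$. A horospherical cross-section of a tile at a vertex is a rectangle. A right-angled ideal polyhedron is determined by its combinatorial type, and its combinatorial symmetries are realized by isometries (see \cite{Rivin}).

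Suppose horoballs have been chosen at the ideal vertices. The \emph{$\lambda$-length} of a geodesic between two vertices is $e^{d/2}$, where $d$ is the signed distance between the two horoballs. The \emph{arc} of an ideal polygon at a vertex is the length of its intersection with the horosphere there. In an ideal triangle the arc at a vertex is $\lambda_0/(\lambda_1\lambda_2)$, where $\lambda_0$ belongs to the opposite side and $\lambda_1,\lambda_2$ to the other two (see \cite{Penner}). Hence a regular ideal $n$-gon, with symmetrically placed horoballs and sides of $\lambda$-length $\lambda$, has all arcs equal to
\begin{equation}\label{eq:arc}
2\cos(\pi/n)/\lambda .
\end{equation}

\subsection{Surfaces and representations}\label{sect:surfaces}

Let $(B,W)$ be an orthogonal pair. Call the planes covering $B$ \emph{black} and those covering $W$ \emph{white}. Planes of the same color are disjoint, so at most two planes pass through any point. A high horoball at $\infty$ meets only the planes through $\infty$. We choose coordinates so that the black ones lie over the lines $\mathrm{Re}\,z=s_j$ and the white ones over the lines $\mathrm{Im}\,z=t_k$, where $(s_j)$ and $(t_k)$ are increasing sequences indexed by $\Z$, and $s_0=t_0=0$. The \emph{gaps} are
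\[
x_j=s_{j+1}-s_j,\qquad y_k=t_{k+1}-t_k .
\]
After reflecting in the coordinate axes if necessary, there are integers $a,b\geq0$, not both zero, such that
\begin{equation}\label{eq:mu}
\mu(z)=z+X+iY,\qquad X=x_0+\dots+x_{a-1},\qquad Y=y_0+\dots+y_{b-1}.
\end{equation}
If $B$ has $p$ boundary curves of slope $\alpha$, then $x_{j+p}=x_j$ and $a=p\,\Delta(\mu,\alpha)$, where $\Delta$ denotes the intersection number of slopes. The same holds for $W$.

\begin{prop}\label{prop:pair}
The faces of a right-angled decomposition of $S^3-K$ form an orthogonal pair. The tiles with a vertex at $\infty$ lie over the rectangles $[s_j,s_{j+1}]\times[t_k,t_{k+1}]$.
\end{prop}

\begin{proof}
Four tiles surround each edge, so every face continues across each of its edges to a coplanar face. There are no finite vertices, so the plane containing a face is a union of faces. Two such planes meet only along an edge, and do so at right angles.

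The vertices of a tile are $4$-valent, so its faces have exactly two checkerboard colorings. A coloring of one tile determines a coloring of an adjacent tile by agreement on the common face. Going around an edge returns the original coloring, with one color on each of the two planes through that edge. Since $\Hth$ is simply connected, we obtain a coloring of all the planes in which intersecting planes have different colors. It is unique up to exchanging the colors, so $\Gamma$ acts on the two colors.

A high horosphere at $\infty$ is tiled edge-to-edge by rectangles. These form a grid, with one color in each direction. The translation $\mu$ preserves directions and hence colors, so all of $\Gamma$ preserves colors. The planes of each color therefore project to an embedded surface, and the two surfaces have perpendicular slopes.
\end{proof}

We now bend along an arbitrary orthogonal pair. Bending along a totally geodesic hypersurface goes back to Thurston and Apanasov and was developed by Johnson and Millson (see \cite{JM}). For cusped $3$-manifolds and for intersecting surfaces, see \cite{BS,Monroe}, and for its relation to Dehn filling, see \cite{FP}. We give each color its own extra dimension, so that the two bendings commute, and we allow large angles.

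Regard $\Gamma$ as a subgroup of $SO(3,1)$, and let it act on
\[
\R^{5,1}=\R^{3,1}\oplus\R e\oplus\R f
\]
fixing the orthonormal vectors $e$ and $f$. Fix angles $\theta$ and $\psi$. If $n\in\R^{3,1}$ is a unit normal to a black plane, let $R_n$ be the rotation given by
\[
n\mapsto(\cos\theta)\,n+(\sin\theta)\,e,\qquad e\mapsto-(\sin\theta)\,n+(\cos\theta)\,e
\]
and by the identity on $\{n,e\}^\perp$. If $n$ is normal to a white plane, define $R_n$ in the same way using $f$ and $\psi$. Then
\begin{equation}\label{eq:R}
R_{-n}=R_n^{-1},\qquad \gamma R_n\gamma^{-1}=R_{\gamma n}\quad(\gamma\in\Gamma).
\end{equation}
If $n$ and $n'$ are normal to intersecting planes, then $R_n$ and $R_{n'}$ rotate mutually orthogonal $2$-planes, so they commute.

A \emph{region} is a component of the complement of all the black and white planes. Let $P_0$ be the region containing the high points over $(s_0,s_1)\times(t_0,t_1)$. Given a region $P$, take a path in general position from $P_0$ to $P$. Let $n_1,\dots,n_r$ be the unit normals, pointing in the direction of travel, of the planes it crosses. Put
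\[
D(P)=R_{n_1}R_{n_2}\cdots R_{n_r}.
\]
Any two such paths are related by moves that cross and recross a plane, or that pass over a line where two planes meet. The first move inserts $R_nR_{-n}$ and the second exchanges two commuting factors. So $D(P)$ is well defined.

\begin{prop}\label{prop:bending}
For all $\theta$ and $\psi$, the formula $\rho_{\theta,\psi}(\gamma)=D(\gamma P_0)\,\gamma$ defines a non-trivial homomorphism $\Gamma\to SO(5,1)$.
\end{prop}

\begin{proof}
Write $\rho=\rho_{\theta,\psi}$. Travel from $P_0$ to $\gamma P_0$, and continue along the image under $\gamma$ of a path from $P_0$ to $P$. By \eqref{eq:R}, this gives
\begin{equation}\label{eq:equivariant}
D(\gamma P)\,\gamma=\rho(\gamma)\,D(P).
\end{equation}
Taking $P=\gamma'P_0$ shows that $\rho$ is a homomorphism.

Let $v\in\R^{3,1}$ be a null vector representing $\infty$. For $w\in\Gamma v$, put $\delta(w)=D(P)w$, where $P$ is any region that meets arbitrarily small horoballs at $w$. Two such regions are joined by a path crossing only planes through $w$. The normals of these planes are orthogonal to $w$, so their rotations fix $w$. Thus $\delta(w)$ does not depend on $P$, and \eqref{eq:equivariant} gives $\delta(\gamma w)=\rho(\gamma)\delta(w)$.

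The vertical geodesic $\ell$ over $0$ projects to a non-compact component of $B\cap W$. This component is properly embedded, so both of its ends go out the cusp. Hence $0=\gamma(\infty)$ for some $\gamma\in\Gamma$. No third plane meets $\ell$, so $P_0$ is adjacent to all of $\ell$ and can be used to compute both $\delta(v)$ and $\delta(\gamma v)$. As $D(P_0)=1$, we obtain
\[
\rho(\gamma)v=\rho(\gamma)\delta(v)=\delta(\gamma v)=\gamma v\neq v. \qedhere
\]
\end{proof}

\section{Parabolic elements in $\Gamma$}\label{sect:parabolic}

Bending turns the horosphere at $\infty$ into a product of two polygonal paths in $\R^2\times\R^2$. The meridian dies when both paths close up. Accordingly, we say that $B$ is \emph{balanced} if $a=0$, or if there is $\zeta\in\C$ with
\begin{equation}\label{eq:balanced}
\zeta^a=1,\qquad \sum_{j=0}^{a-1}x_j\zeta^j=0 .
\end{equation}
The definition for $W$ is the same, with $b$ and the gaps $y_k$.

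Suppose $B$ has $p$ boundary curves of slope $\alpha$, and write $\Delta=\Delta(\mu,\alpha)$. If $\Delta=0$, then $a=0$. If $\Delta\geq2$, then $\zeta=e^{2\pi i/a}$ satisfies \eqref{eq:balanced}, because $x_{j+p}=x_j$ gives
\[
\sum_{j=0}^{a-1}x_j\zeta^j=\Bigl(\sum_{j=0}^{p-1}x_j\zeta^j\Bigr)\Bigl(\sum_{r=0}^{\Delta-1}\zeta^{pr}\Bigr)=0 .
\]
If $\Delta=1$, then $\alpha$ is an integer and $a=p$. So a surface is unbalanced exactly when it has properties (1) and (2) of Theorem~\ref{mainthm}.

\begin{prop}\label{prop:meridian}
If $B$ and $W$ are both balanced, then $\rho_{\theta,\psi}(\mu)=1$ for some $\theta$ and $\psi$.
\end{prop}

\begin{proof}
The stabilizer in $SO(5,1)$ of the null vector $v$ acts faithfully on a horosphere of $\mathbb{H}^5$ centered at $\infty$. Identify this horosphere with $\C\times\C$. The real parts of the two coordinates are $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$, and their imaginary parts are the directions $e$ and $f$. Then $\mu$ acts as the translation by $(X,Y)$. The rotation attached to the black plane $\mathrm{Re}\,z=s_j$, crossed in the positive direction, is the identity on the second factor. On the first factor it is
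\[
r_j(u)=s_j+\zeta(u-s_j),\qquad \zeta=e^{i\theta}.
\]
The white planes act in the same way on the second factor.

A path from $P_0$ to $\mu P_0$ crosses the black planes over $s_1,\dots,s_a$ and the white planes over $t_1,\dots,t_b$. So $\rho_{\theta,\psi}(\mu)$ acts separately on the two factors, and on the first it is
\[
u\mapsto r_1r_2\cdots r_a(u+X).
\]
If $a=0$, this is the identity. Otherwise its linear part is $\zeta^a$. Since $s_0+X=s_a$, it sends $s_0$ to
\[
r_1\cdots r_{a-1}(s_a)=s_1+\zeta x_1+\dots+\zeta^{a-1}x_{a-1}=s_0+\sum_{j=0}^{a-1}x_j\zeta^j .
\]
It is therefore the identity when $\zeta$ satisfies \eqref{eq:balanced}. We choose $\psi$ in the same way.
\end{proof}

This finishes the proof of Theorem~\ref{mainthm}. Propositions~\ref{prop:bending} and~\ref{prop:meridian} hold for any slope on any orientable one-cusped manifold with an orthogonal pair. So a slope on such a manifold can give a simply connected Dehn filling only if it has intersection number one with the slope of $B$ or of $W$.

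For the rest of the paper, $(B,W)$ comes from a right-angled decomposition. We use the horoball of height $1$ at $\infty$ and its images under $\Gamma$; rescaling $z$ lets us choose any $\Gamma$-invariant family. Then $x_j$ is the arc of a white face and $y_k$ is the arc of a black face. The next argument follows \cite[Lem 3.6]{RW} and \cite[Prop 3.1]{Hoffman}.

\begin{prop}\label{prop:unit}
Let $A\subset\C$ be a ring that contains $i$ and all the gaps, and in which the squared $\lambda$-length of every edge is a unit. Then $X+iY$ is a unit of $A$.
\end{prop}

\begin{proof}
A \emph{frame} is an oriented edge of the tiling together with a face containing it. The standard frame is the edge from $\infty$ to $0$ with the adjacent face over the positive real axis. For each frame there is a unique element of $PGL(2,\C)$ that carries the standard edge, the half-plane of the standard face and the horoball at $\infty$ to the edge, half-plane and initial horoball of that frame.

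Any two frames are joined by moves of three kinds: turning a quarter turn about the edge, reversing the edge, and passing to the other edge of the face with the same initial vertex. These moves multiply the corresponding element on the right by
\[
z\mapsto \pm iz,\qquad z\mapsto \frac{1}{\lambda^2z},\qquad z\mapsto g-z,
\]
respectively, where $\lambda$ is the $\lambda$-length of the edge and $g$ is a gap. Each of these is represented by a matrix in $GL(2,A)$, and hence so is every element of $\Gamma$.

Suppose $X+iY$ lies in a maximal ideal $\mathfrak m$ of $A$. Then $\mu$, and therefore all of $\Gamma$, maps to the identity in $PGL(2,A/\mathfrak m)$. But some element of $\Gamma$ takes $\infty$ to $0$. Its upper left entry is zero, so its reduction is not scalar.
\end{proof}

The $6$-theorem of Agol and Lackenby says that filling along a slope of length more than $6$ on an embedded cusp torus gives a manifold with infinite fundamental group (see \cite{Agol,Lackenby}). We use it as follows.

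\begin{prop}\label{prop:six}
If $x_j=1$ for all $j$, then $|X+iY|\leq6$.
\end{prop}

\begin{proof}
It suffices to show that the horoball at each vertex $w\neq\infty$ has Euclidean diameter $d\leq1$. A black plane that is not vertical misses the vertical black planes, so it is a hemisphere of radius at most $1/2$. Among the black planes through $w$, choose two consecutive ones such that $\infty$ lies between them or on one of them. Let $r$ and $r'$ be their Euclidean radii; at most one is infinite. The distance between these planes along the horosphere at $w$ is $1$. Inverting at $w$ shows that this distance equals $d\left(\frac1{2r}+\frac1{2r'}\right)$, which is at least $d$.
\end{proof}

Suppose finally that $a=0$, so that $B$ is meridional. Capping $B$ with meridian disks gives a closed surface $\widehat B\subset S^3$. It is tiled by the black faces, with a vertex at each point of $\widehat B\cap K$. Every vertex has $b$ corners, and their arcs in cyclic order are $y_0,\dots,y_{b-1}$, up to reversal.

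\begin{prop}\label{prop:valence}
If $a=0$, then $b\geq2$. If moreover $b=2$, then the two corners at each vertex of $\widehat B$ belong to faces with the same number of sides. The same holds with the colors exchanged.
\end{prop}

\begin{proof}
If $b=1$, the $1$-skeleton of $\widehat B$ is a disjoint union of edges, so the faces are bigons. This is impossible. If $b=2$, the $1$-skeleton is a disjoint union of circles. Since $\widehat B$ is orientable, each circle has two sides, and it is the whole boundary of the face on each side.
\end{proof}

\section{Verification of the cases}\label{sect:cases}

We treat the polyhedra of Theorem~\ref{thm:uniform} in three groups. In each case we assume that $S^3-K$ has such a decomposition and derive a contradiction.

\subsection{Octahedra, cuboctahedra and icosidodecahedra}

Each of these polyhedra has a symmetric choice of horoballs that are tangent along every edge. All faces are regular, so every face pairing matches these horoballs, and we use them as our invariant family. Put $\varphi=2\cos(\pi/5)$. By \eqref{eq:arc}, triangles, squares and pentagons have arcs $1$, $\sqrt2$ and $\varphi$. Every rectangle of the grid thus has one side of length $1$ and the other of length $1$, $\sqrt2$ or $\varphi$.

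By Proposition~\ref{prop:unit}, $X+iY$ is an algebraic unit, and so is $X^2+Y^2$. The numbers $X$ and $Y$ are integers of the totally real field $\Q(\sqrt2,\sqrt5)$. The inequality $X^2+Y^2\geq2|XY|$ holds in each of its four embeddings, so if $XY\neq0$ then $X^2+Y^2$ has norm at least $16$. After exchanging colors we may therefore assume that $a=0$ and that $Y$ is a unit.

If all $y_k$ equal $1$, then $b=Y=1$, contrary to Proposition~\ref{prop:valence}. So some $y_k\neq1$, which forces $x_j=1$ for all $j$. In particular, all white faces are triangles. Let $n_3$, $n_4$ and $n_5$ count the corners of triangles, squares and pentagons at a vertex of $\widehat B$. By Proposition~\ref{prop:six},
\[
Y=n_3+n_4\sqrt2+n_5\varphi\leq6 .
\]
If $n_4=0$, the units in this range are $1$, $\varphi$, $1+\varphi$ and $1+2\varphi$. If $n_5=0$ and $n_4>0$, they are $1+\sqrt2$ and $3+2\sqrt2$. There are eight triples with $n_4,n_5>0$, and their norms appear in Figure~\ref{fig:norms}.

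\begin{figure}[ht]
\begin{tabular}{|c|c|c|}
\hline
$(n_3,n_4,n_5)$ & $(n_3+n_5\varphi)^2-2n_4^2$ & norm of $Y$\\
\hline
$(0,1,1)$ & $-1+\varphi$ & $-1$\\
$(1,1,1)$ & $3\varphi$ & $-9$\\
$(2,1,1)$ & $3+5\varphi$ & $-1$\\
$(0,1,2)$ & $2+4\varphi$ & $-4$\\
$(1,1,2)$ & $3+8\varphi$ & $-31$\\
$(0,2,1)$ & $-7+\varphi$ & $41$\\
$(1,2,1)$ & $-6+3\varphi$ & $9$\\
$(0,3,1)$ & $-17+\varphi$ & $271$\\
\hline
\end{tabular}
\caption{\label{fig:norms}The candidates for $Y$ that involve both squares and pentagons, with their norms to $\Q(\sqrt5)$ and to $\Q$.}
\end{figure}

Proposition~\ref{prop:valence} excludes the units with $b\leq2$, since those with $b=2$ involve two different kinds of face. Three triples remain: $(1,0,2)$, $(2,1,1)$ and $(3,2,0)$.

For $(1,0,2)$, the faces across the five sides of a pentagon would alternate between triangles and pentagons. For $(2,1,1)$, the cyclic order at the vertices is either $(3,3,4,5)$ or $(3,4,3,5)$. In the first order the faces around a pentagon alternate between triangles and squares. In the second the faces around a triangle alternate between squares and pentagons. All of these are impossible, because the central face has an odd number of sides.

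For $(3,2,0)$, cut $S^3$ along $\widehat B$ and extend the white faces radially to $K$. Each ideal vertex of a tile becomes an edge lying on $K$, and each black face becomes the link of a deleted vertex. In this way an octahedral tile becomes a topological ideal tetrahedron, and a cuboctahedral tile becomes a topological ideal octahedron. So $S^3-\widehat B$ is glued from ideal tetrahedra and ideal octahedra, with three of the former and two of the latter around each edge. Give these their regular ideal shapes. The angle around each edge is $3\cdot\frac\pi3+2\cdot\frac\pi2=2\pi$, and the gluings match the symmetric horoballs that are tangent along the edges. Every component of $S^3-\widehat B$ is therefore a complete hyperbolic manifold of finite volume. Then $\widehat B$ is a union of tori that are incompressible on both sides, and hence incompressible in $S^3$. This is a contradiction.

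\subsection{Antiprisms}

Fix $n\geq4$ and put $c=2\cos(\pi/n)>1$. The right-angled ideal $n$-gonal antiprism has one black $n$-gon and one white $n$-gon, and each vertex lies on exactly one of them. Choose horoballs symmetrically so that they are tangent along all sides of the white triangles. Then all white arcs equal $1$. By \eqref{eq:arc}, the black arcs at the vertices of the black $n$-gon equal $c$. The formula for the arcs of a triangle, applied to a black triangle, now shows that the sides of the white $n$-gon have $\lambda$-length $c$ and that the black arcs at its vertices equal $1/c$.

The ratios $y_k/x_j$ therefore take only the two values $c$ and $1/c$. If neither sequence of gaps were constant, these ratios would take at least three values. The antiprism has a symmetry exchanging the colors, so we may assume that $x_j=1$ for all $j$. Our invariant horoballs are then the ones just described. Each $y_k$ is $c$ or $1/c$, and each edge has $\lambda$-length $1$ or $c$.

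If $b=0$, then $a\geq2$ by Proposition~\ref{prop:valence}. Then $W$ is meridional and $B$ has evenly spaced boundary curves, so both are balanced. This contradicts Theorem~\ref{mainthm}. Hence $b>0$.

Each tile has $n$ vertices of each kind, so $c$ and $1/c$ occur equally often among $y_0,\dots,y_{b-1}$, say $r$ times each. A rectangle of height $1/c$ has exactly one side on a white $n$-gon, and the rectangle across that side also has height $1/c$. So the terms $1/c$ of the sequence $(y_k)$ come in runs of even length, and $r$ is even. Since $Y=r(c+1/c)>2r$, Proposition~\ref{prop:six} gives $r=2$. Thus
\[
m=X+iY=a+\frac{2i(1+c^2)}{c}.
\]

Let $\mathcal O$ be the ring of integers of $\Q(i,c)$. By Proposition~\ref{prop:unit}, $m$ is a unit of $\mathcal O[1/c]$. For a contradiction it suffices to find a non-unit $u\in\mathcal O$ that is coprime to $c$ and divides $m$ in $\mathcal O[1/c]$. Up to a root of unity, $c$ equals $1+e^{2\pi i/n}$. So $c$ is coprime to $2$ unless $n$ is a power of $2$, in which case $c^2$ divides $2$. We take
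\[
u=\begin{cases}
\ cm/2=\tfrac a2\,c+i(1+c^2) & \text{if $a$ is even,}\\[2pt]
\ cm=ac+2i(1+c^2) & \text{if $a$ is odd and $c$ is coprime to $2$,}\\[2pt]
\ m=a+i\,\tfrac2c\,(1+c^2) & \text{if $a$ is odd and $c^2$ divides $2$.}
\end{cases}
\]
Modulo $c$, these are $i$, $2i$ and $a$, respectively, so in each case $u$ is coprime to $c$. All conjugates of $c$ are real and satisfy $0<|c|<2$. Hence every conjugate of $u$ has imaginary part of absolute value greater than $1$, and $u$ is not a unit.

\subsection{The rhombicuboctahedron and the rhombicosidodecahedron}

Let $P$ be one of these two polyhedra. Its symmetries preserve the checkerboard coloring. The faces of one color are triangles and $k$-gons, with $k=4$ or $5$. They form two orbits, and each has a full dihedral group as its stabilizer. The faces of the other color form one orbit of quadrilaterals with stabilizer $(\Z/2)^2$.

With symmetric horoballs, the triangles and the $k$-gons have equal arcs, since these are opposite sides of a rectangle. By \eqref{eq:arc}, their sides have different $\lambda$-lengths. The sides of a quadrilateral of the second color alternate between these two $\lambda$-lengths. Its two pairs of opposite sides therefore have different products, so it is not regular, and its isometry group is $(\Z/2)^2$. It follows that every isometry between two faces of $P$ extends to a symmetry of $P$. Hence adjacent tiles are mirror images in their common face, and every symmetry of a tile preserves the whole tiling.

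We finish with an argument of Reid (see \cite{Reid} and \cite[$\S$9]{NR}). Let $\Gamma'$ be the group of symmetries of the tiling that preserve orientation and colors. It contains $\Gamma$ and a copy of the alternating group $A_4$. Its stabilizer $\Gamma'_\infty$ preserves the colored grid, so it consists of maps $z\mapsto\pm z+t$, each of which conjugates $\mu$ to $\mu^{\pm1}$. Since $\Gamma$ is transitive on ideal vertices, $\Gamma'=\Gamma\,\Gamma'_\infty$. So every $\Gamma'$-conjugate of $\mu$ lies in $\Gamma$. These conjugates generate $\Gamma$, so $\Gamma$ is normal in $\Gamma'$.

The group $\Gamma'/\Gamma$ is a quotient of $\Gamma'_\infty$, and hence has an abelian subgroup of index at most $2$. But $\Gamma$ is torsion-free, so $A_4$ embeds in $\Gamma'/\Gamma$, and $A_4$ has no such subgroup.

\medskip

The three cases together prove the following lemma.

\begin{lem}\label{lem:cases}
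Suppose that a hyperbolic knot complement in $S^3$ has a right-angled decomposition.
\begin{enumerate}
\item Some tile is not an octahedron, a cuboctahedron or an icosidodecahedron.
\item The tiles are not all copies of one antiprism, not all rhombicuboctahedra, and not all rhombicosidodecahedra.
\end{enumerate}
\end{lem}

\end{document}
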